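\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\let\ol\overline
\let\ul\underline
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\str}{str}
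\DeclareMathOperator{\astr}{astr}
\DeclareMathOperator{\brk}{Brk}

\title{Parametrizations and bounds in Birch's theorem on forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a Birch field of characteristic zero, and let $Z$ be defined by $r$ forms of odd degree at most $d$ over $K$. Lampert and Snowden showed that $Z(K)$ is Zariski dense in $Z$ if the forms have large enough strength. We strengthen the conclusion and make the hypothesis explicit: $Z$ has a rational parametrization over $K$, with geometrically irreducible generic fiber, as soon as the Birch rank reaches the number of variables needed to find a single zero of $(2r)^{d2^{d+2}}$ forms. We then bound that number by a new diagonalization procedure. The resulting threshold is polynomial in $r$ over finitely generated extensions of $\R$, quasi-polynomial whenever $K$ has a quadratic extension that is a Brauer field, and at most an iterate of the tower function in general. The method applies over any field of characteristic zero, in exactly those degrees for which Birch's theorem is true.
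\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two classical theorems reduce the solubility of systems of forms in many variables to that of single diagonal equations. Brauer's theorem \cite{Brauer} treats forms of every degree, over fields such as $\Q_p$ and $\Q(i)$. Birch's theorem \cite{Birch} treats forms of odd degree, over a larger class of fields that includes $\Q$. Each produces a non-trivial solution. Bik, Draisma, and Snowden \cite{BDS} in the first setting, and Lampert and Snowden \cite{LS} in the second, went on to prove that the solutions are Zariski dense when the forms have large strength. Neither paper says how large.

Bounds have since been found over two kinds of fields. Over Brauer fields, Lampert \cite{Lampert} obtained a threshold for density that is polynomial in the number of forms. Over number fields, Lampert, Snowden, and Ziegler \cite{LSZ} obtained polynomial bounds both for density and for Birch's theorem itself. The first argument solves auxiliary equations of even degree and the second uses the circle method, so neither applies to a general Birch field. There we know of no explicit threshold for density. For the existence of one solution the best available method is that of Wooley \cite{Wooley2}, whose bound climbs one level of an Ackermann-type hierarchy each time the degree goes up by two.

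In this paper we show that density costs only polynomially more than existence, and that it comes with a rational parametrization. We also give new bounds for existence.

\subsection{Statement of results} \label{ss:results}

Fields have characteristic zero, except in Remark~\ref{rmk:char}, and $\log$ is the logarithm to base~2. Following \cite{LS}, let $N_K(e)$ be the least $n$ such that every diagonal form of degree $e$ in $n$ variables over $K$ has a non-trivial zero, or $\infty$ if there is no such $n$. The field $K$ is \defn{Brauer} if all the $N_K(e)$ are finite, and \defn{Birch} if they are finite for odd $e$. We will only use the following property of the odd numbers.

\begin{definition} \label{defn:set}
A \defn{Birch set} for $K$ is a non-empty finite set $\cD$ of positive integers such that:
\begin{enumerate}
\item $N_K(e)$ is finite for all $e \in \cD$, and
\item if $a$ and $b$ are positive integers with $a+b \in \cD$, then $a \in \cD$ or $b \in \cD$.
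\end{enumerate}
\end{definition}

The main example is $\{1,3,\ldots,d\}$, for $d$ odd and $K$ a Birch field. The integers up to $d$ not divisible by a fixed $s$ give another, over the fields considered by Leep and Starr \cite{LeepStarr}.

Fix a field $K$ and a Birch set $\cD$, and put $d=\max \cD$ and $\phi=\max_{e \in \cD} N_K(e)$. Let $B(r)$ be the least $n$ such that every system of at most $r$ forms on $K^n$ with degrees in $\cD$ has a non-trivial zero. Define $\Delta(r)$ in the same way, but using only diagonal forms. Thus $B(r)$ is the optimal constant in Birch's theorem.

Let $\ul{f}=(f_1,\ldots,f_r)$ be forms with degrees in $\cD$ on a finite dimensional $K$-vector space $V$, and let $Z \subset V$ be their zero locus. The \defn{Birch rank} $\brk(\ul{f})$ is the codimension of the locus where the gradients of the $f_i$ are linearly dependent; it is large precisely when the strength is (see \S \ref{s:bg}). The theorem we improve is the following.

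\begin{theorem}[Lampert--Snowden] \label{thm:LS}
Suppose that $K$ is a Birch field and the $f_i$ have odd degree. If the strength of $\ul{f}$ is large enough in terms of $K$, $d$, and $r$, then $Z(K)$ is Zariski dense in $Z$.
\end{theorem}

By a \defn{parametrization} of $Z$ we mean a dominant rational map from an affine space to $Z$, defined over $K$, whose generic fiber is geometrically irreducible. Here is the main result.

\begin{theorem} \label{main}
Put $R=(2r)^{d2^{d+2}}$, and suppose that $\brk(\ul{f}) \ge B(R)$. Then $Z$ is geometrically integral and has a parametrization. In particular, $Z(K)$ is Zariski dense in $Z$, and it is not thin if $K$ is Hilbertian.
\end{theorem}

This includes the extension to Leep--Starr fields anticipated in \cite{LS}. To apply it one needs to bound $B$, which is the subject of the second result. Let $T$ be the tower function, given by $T(1)=2$ and $T(h+1)=2^{T(h)}$, and let $T^{(k)}$ be its $k$-th iterate.

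\begin{theorem} \label{thm:bounds}
We have $B(r) \le T^{(d-1)}(\phi^r+64^d)$. If there is an integer $\beta$ such that $\Delta(r) \le (2r)^{\beta}$ for all $r$, then
\begin{displaymath}
\log B(r) \le (\log 4r)^{C_{\ref*{thm:bounds}}(d,\beta)}.
\end{displaymath}
\end{theorem}

Here and below, a constant carries the number of the statement that asserts its existence. The third result supplies fields to which the second bound applies. It also answers, in characteristic zero, the first question at the end of \cite{LS}.

\begin{theorem} \label{thm:quad}
Suppose that $K$ has a quadratic extension that is a Brauer field. Then $K$ is a Birch field, and for $\cD=\{1,3,\ldots,d\}$ the function $\Delta(r)$ is bounded by a polynomial in $r$.
\end{theorem}

Together these give the following explicit form of Theorem~\ref{thm:LS}.

\begin{corollary} \label{cor:main}
Let $K$ be a Birch field and let $\cD=\{1,3,\ldots,d\}$. The conclusions of Theorem~\ref{main} hold if $\brk(\ul{f}) \ge b$, or if $\ul{f}$ has strength greater than $C_{\ref*{prop:str}}(d) \cdot b^{d+2}$, where one may take:
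\begin{enumerate}
\item $b=d^pR+1$ if $K$ is finitely generated of transcendence degree $p$ over a real closed field;
\item $b=(2r)^{C}$ if $K$ is a number field;
\item $b=2^{(\log 4r)^{C}}$ if $K$ has a quadratic extension that is a Brauer field;
\item $b=T^{(d-1)}(\phi^R+64^d)$ in all cases.
\end{enumerate}
Here $C=C_{\ref*{cor:main}}(d,K)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{prop:str}, it is enough to check that $b \ge B(R)$; the case where all the $f_i$ are linear is trivial. For (a) this is Proposition~\ref{prop:real}. For (b) it follows from \cite[Theorem~1.1]{LSZ}, which bounds $B(r)$ by a polynomial in $r$ over a number field. Parts (c) and (d) follow from Theorems~\ref{thm:bounds} and~\ref{thm:quad}.
\end{proof}

In case (b), density with a polynomial threshold was already known, and what is added is the parametrization. Case (c) covers, for instance, iterated Laurent series fields over $\Q$.

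\begin{remark}
The hypotheses of Theorem~\ref{main} are close to necessary (Proposition~\ref{prop:sharp}). In a degree that lies in no Birch set, Birch's theorem fails over $K$, and density fails for non-singular forms over $K(\!(t)\!)$, a field with the same Birch sets as $K$. Moreover, over $K(\!(t)\!)$, Birch rank $B(r)-r$ does not guarantee even one non-trivial zero.
\end{remark}

\begin{remark}
One would most like a threshold that is polynomial in $r$ over every Birch field. We have neither proved nor disproved this. By Theorem~\ref{main} it would follow from a polynomial bound for $B$, and by Theorem~\ref{thm:bounds} a polynomial bound for $\Delta$ would come close. Over a general Birch field we have only an exponential bound for $\Delta$, even for cubics.
\end{remark}

\begin{remark} \label{rmk:char}
Theorem~\ref{thm:bounds} and Corollary~\ref{cor:codim} hold, with the same proofs, over any infinite field. In particular, the bounded codimension theorem \cite[Theorem~1.3]{LS} is true in every characteristic. The construction of the parametrization works over infinite fields of characteristic at least $d$; the restriction enters in Lemma~\ref{lem:polar}. We do not settle density in smaller characteristic.
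\end{remark}

\subsection{Comments on the proofs}

In \cite{LS}, the arithmetic of $K$ is used at every step of an induction, and density is carried along throughout. We use the arithmetic only once, to find a large linear space $\Lambda \subset Z$ that avoids the singular locus. The rest is geometry. Take $r$ vectors in $\Lambda$, with span $A$. If $\ul{f}$ is affine linear on $u+A$, then linear algebra will usually find a point of $Z$ there. This condition on $u$ is a system of equations of smaller degree. Some of them have even degree, but this does no harm: they all vanish on $\Lambda$, so the construction can be repeated.

Deducing unirationality from a linear space by induction on the degree goes back to Morin \cite{Morin} and Predonzan \cite{Predonzan}. Harris, Mazur, and Pandharipande \cite{HMP} treated all smooth complex hypersurfaces of large dimension, and Lemma~\ref{lem:polar} is a version of their result on restricting linear series to planes. Its proof uses a substitution from \cite[\S 2]{LS} and \cite{Lampert}. Taking the residual point of a highly tangent line is also classical; see \cite{Cheng} for a recent use. What we need beyond this is control of the ground field, of the number of forms, and of the fibers.

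We turn to Theorem~\ref{thm:bounds}. Birch and Wooley induct on the degree, and call the inductive hypothesis an unbounded number of times at each step. We induct instead on the number of distinct variables in a monomial, so that every auxiliary system is diagonal. The variables are divided into $M$ blocks, which are shrunk one after another, as in Birch's argument. One such pass removes the monomials in which the \emph{last} block has odd exponent. To remove them all, we repeat the pass with the blocks in different orders. By a lemma of Hajnal and Spencer \cite{Spencer}, $O(\log\log M)$ orders are enough, and this is the source of the quasi-polynomial bound.

\subsection{Outline}

Section~\ref{s:bg} contains basic facts about cones and Birch rank. Theorem~\ref{thm:bounds} is proved in \S \ref{s:diag}. We study the polars of $\ul{f}$ along a linear space in \S \ref{s:polar}, and use them in \S \ref{s:end} to prove Theorem~\ref{main}. Theorem~\ref{thm:quad} and the examples are in \S \ref{s:examples}.

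\section{Preliminaries on Birch rank} \label{s:bg}

\subsection{Definitions}

Dimensions are computed over $\ol{K}$, and the empty set has infinite codimension. A \defn{cone} is a closed subvariety of a vector space that contains $0$ and is stable under scaling. We will often use two standard facts about a cone $C$ of codimension $c$. First, $c \ge \dim \Lambda-\dim(C \cap \Lambda)$ for every linear subspace $\Lambda$. Second, as $K$ is infinite, some $K$-subspace of dimension $c$ meets $C$ only in $0$.

Let $\ul{f}=(f_1,\ldots,f_r)$ be forms of positive degrees $d_1,\ldots,d_r$ on $V$. Let $S(\ul{f})$ be the cone consisting of $0$ and the points where $\nabla f_1,\ldots,\nabla f_r$ are linearly dependent. We define $\brk(\ul{f})$ to be its codimension. Deleting some of the forms cannot enlarge $S(\ul{f})$.

The \defn{strength} of a form is the least number of products of two forms of smaller degree that sum to it. The strength $\str(\ul{f})$ of a system is the least strength of a non-trivial linear combination of members of equal degree. We write $\astr(\ul{f})$ for the strength over $\ol{K}$.

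\subsection{Avoiding a cone}

Birch's theorem automatically produces zeros in fairly general position.

\begin{proposition} \label{prop:avoid}
Suppose that the $d_i$ belong to $\cD$, and let $C \subset V$ be a cone of codimension at least $B(r)$. Then $Z(K)$ is not contained in $C$.
\end{proposition}

\begin{proof}
Choose a $K$-subspace of dimension $B(r)$ that meets $C$ only in $0$. It contains a non-zero point of $Z(K)$.
\end{proof}

\begin{corollary} \label{cor:codim}
If the $d_i$ belong to $\cD$, then the Zariski closure of $Z(K)$ has codimension at most $B(r)-1$. This bound is attained by some system of at most $r$ forms.
\end{corollary}

\begin{proof}
The closure is a cone, so the proposition applies. Equality holds for a system in $B(r)-1$ variables with no non-trivial zero.
\end{proof}

Condition (b) of Definition~\ref{defn:set} forces $1 \in \cD$. Adding $m$ new variables to a system, together with the $m$ equations that set them to zero, therefore shows that
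\begin{equation} \label{eq:add}
B(r+m) \ge B(r)+m.
\end{equation}

\subsection{Geometric properties of Birch rank}

\begin{lemma} \label{lem:prime}
If $\brk(\ul{f}) \ge r+2$ then $Z$ is geometrically integral of codimension $r$.
\end{lemma}

\begin{proof}
Work over $\ol{K}$. Every component of $Z$ has codimension at most $r$, so it is not contained in $S(\ul{f})$, and hence has codimension exactly $r$. Thus $Z$ is a complete intersection that is smooth in codimension one. It is normal by Serre's criterion, and connected because it is a cone.
\end{proof}

\begin{lemma} \label{lem:dep}
Let $G_1,\ldots,G_N \colon W \to W'$ be homogeneous polynomial maps between vector spaces, and let $m \ge 1$. Suppose that every non-trivial $\ol{K}$-linear combination of $G_i$'s of equal degree has a zero locus of codimension at least $m$. Then the locus where $G_1,\ldots,G_N$ are linearly dependent has codimension at least $m-N+1$.
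\end{lemma}

\begin{proof}
Fix a non-zero $c \in \ol{K}^N$, and let $X_c$ be the zero locus of $\sum c_iG_i$. Let $G$ be the sum of those terms with $c_i \ne 0$ that have the largest degree. If this degree is zero then $X_c$ is empty. Otherwise the points at infinity of $X_c$ are zeros of $G$, so $\dim X_c \le \dim G^{-1}(0)$. In both cases $X_c$ has codimension at least $m$. Now let $c$ vary over $\bP^{N-1}$.
\end{proof}

\subsection{Comparison with strength}

The next result is used only to restate our hypotheses in terms of strength.

\begin{proposition} \label{prop:str}
Suppose that the $f_i$ have degree at most $d$ and are not all linear. If $b \ge r$ and $\str(\ul{f}) > C_{\ref*{prop:str}}(d) \cdot b^{d+2}$, then $\brk(\ul{f}) \ge b$.
\end{proposition}

\begin{proof}
For a system $\ul{g}$ of $s$ forms of the same degree $e \ge 2$, we have
\begin{displaymath}
\astr(\ul{g}) \le (e-1)(\brk(\ul{g})+s-1), \qquad \str(\ul{g}) \le c(e) \, s^3 \astr(\ul{g})^{e-1},
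\end{displaymath}
where $c(e)$ depends only on $e$. The first inequality is from \cite{KLP} (see \cite[\S 3.1]{LSZ}), and the second is \cite[Theorem~1.5.3]{BDLZ}.

Suppose $\brk(\ul{f})<b$. The linear members of $\ul{f}$ are independent, as $\str(\ul{f})>0$. Applying Lemma~\ref{lem:dep} to the gradients, we find $e \ge 2$ such that the members $\ul{g}$ of degree $e$ satisfy $\brk(\ul{g})<2b$. Hence $\str(\ul{f}) \le c(e)b^3(3db)^{d-1}$, a contradiction if $C_{\ref*{prop:str}}(d)$ is large.
\end{proof}

\section{Diagonalization} \label{s:diag}

In this section we prove Theorem~\ref{thm:bounds}. A diagonal form stays diagonal on the span of vectors with disjoint supports. This already gives
\begin{equation} \label{eq:exp}
\Delta(r) \le \phi^r.
\end{equation}
Indeed, divide $\phi^r$ variables into groups of size $\phi$, choose a non-trivial zero of the last form supported on each group, restrict to the span of these zeros, and induct.

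\subsection{Families of orders}

The following lemma is from \cite{Spencer}. We include the short proof.

\begin{lemma} \label{lem:orders}
Let $M \ge 4$ and $P=\lfloor 3d2^d \log\log M \rfloor$. There are $P$ total orders on $\{1,\ldots,M\}$ with the following property: for every subset $J$ of size at most $d$ and every $j \in J$, one of the orders has $j$ as the last element of $J$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil \log M \rceil$, and label the elements by distinct vectors in $(\Z/2)^{\ell}$. For $c \in (\Z/2)^{\ell}$, order the labels $x$ by the lexicographic order of $x+c$. For each element of $J$ other than $j$, mark the first position at which its label differs from the label $x$ of $j$. Then $j$ comes last provided $x+c$ equals $1$ at all marked positions.

It thus suffices to find $P$ vectors $c$ that realize every pattern on every non-empty set of at most $d$ positions. There are at most $(2\ell)^d$ such patterns, and $P$ random vectors miss a given one with probability at most $\exp(-2^{-d}P)$. Since $\log(2\ell) \le 3 \log\log M$, we have $P>d2^d\ln(2\ell)$, and so some choice misses none.
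\end{proof}

\subsection{Reducing the width}

The \defn{width} of a system of forms, in given coordinates, is the largest number of distinct variables in any of its monomials. It is at most $d$, and a system of width at most one is diagonal. Given $M \ge 4$, let $P$ be as in Lemma~\ref{lem:orders}, and define
\begin{equation} \label{eq:rec}
n_0=M, \qquad n_{k+1}=n_k \cdot \Delta(rn_k^d), \qquad \Phi(M)=n_P.
\end{equation}

\begin{proposition} \label{prop:width}
Let $s \ge 2$, and let $f_1,\ldots,f_r$ be forms with degrees in $\cD$, of width at most $s$, in at least $\Phi(M)$ variables. Then there are $M$ non-zero vectors with disjoint supports such that the restriction of $\ul{f}$ to their span has width at most $s-1$ in this basis.
\end{proposition}

\begin{proof}
Put $D_k=n_k/M$. Form $M$ blocks of $D_P$ variables, and set any remaining variables to zero. To \defn{shrink} a block means to restrict to the span of some non-zero vectors with disjoint supports in that block, leaving the other blocks alone. Call a monomial \defn{split} if it has exactly $s$ variables and these lie in different blocks. Given an order $\pi$ on the blocks, a \defn{$\pi$-monomial} is a split monomial whose $\pi$-last variable has exponent in $\cD$.

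Shrinking replaces each old variable by a scalar multiple of one new variable from the same block. It therefore takes each monomial to a multiple of a single monomial, which has no more variables and the same degree in each block. In particular the width stays at most $s$. If the new monomial is split, then the old one involves $s$ blocks and at most $s$ variables, so it is split with the same exponents. It follows that a system with no $\pi$-monomials still has none after shrinking.

We claim that, for any $\pi$, blocks of size $D_{k+1}$ can be shrunk to size $D_k$ so that no $\pi$-monomials remain. Treat the blocks in the order $\pi$, and suppose we have reached block $j$. The terms of $f_i$ that are $\pi$-monomials with last block $j$ sum to
\begin{displaymath}
\sum_{\mu} \mu \cdot g_{i,\mu},
\end{displaymath}
where $\mu$ runs over certain monomials in the earlier blocks, and $g_{i,\mu}$ is a diagonal form in the variables of block $j$ whose degree lies in $\cD$. The earlier blocks have already been shrunk, so they contain fewer than $n_k$ variables in total. There are thus at most $rn_k^d$ forms $g_{i,\mu}$. Divide block $j$ into $D_k$ parts of size $\Delta(rn_k^d)$, and choose a non-trivial common zero of the $g_{i,\mu}$ supported on each part. Being diagonal, the $g_{i,\mu}$ vanish on the span of these zeros, and we shrink block $j$ to this span. Later steps do not affect the monomials in block $j$ and the blocks before it. This proves the claim.

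Apply the claim for $k=P-1,\ldots,0$, using each order from Lemma~\ref{lem:orders} once. At the end every block is a single variable. Suppose that some $f_i$ still contains a monomial with $s$ variables. Its exponents sum to $d_i \in \cD$, so one of them lies in $\cD$, by repeated use of Definition~\ref{defn:set}(b). One of our orders $\pi$ puts the corresponding variable last. The monomial is then a $\pi$-monomial, which is a contradiction.
\end{proof}

\subsection{The bounds}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
If $d=1$ then $B(r)=r+1$, so assume $d \ge 2$. Suppose that $M_1 \ge \max(4,\Delta(r))$ and $M_{s} \ge \Phi(M_{s-1})$ for $2 \le s \le d$. Applying Proposition~\ref{prop:width} for $s=d,\ldots,2$ restricts any system in $M_d$ variables to a diagonal system in $M_1$ variables. Hence $B(r) \le M_d$.

For the first bound, take $M_1=\phi^r+64^d$, which is allowed by \eqref{eq:exp}. It suffices to show that $\Phi(M) \le T(M)$ for $M \ge M_1$. Every $n_k$ is at least $r$, $\phi$, and $64^d$, so \eqref{eq:exp} and \eqref{eq:rec} give
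\begin{displaymath}
\log n_{k+1} \le (1+n_k^{d+1}) \log n_k \le n_k^{d+3} \le 2^{n_k}.
\end{displaymath}
Each of $12$, $d2^d$, and $\log\log M$ is at most $M^{1/3}$, so $P \le M/4$. As $M \le T(\lfloor M/2 \rfloor)$, we conclude that $n_P \le T(\lfloor M/2 \rfloor+2P) \le T(M)$.

For the second bound, take $M_1=(4r)^{\beta}$. If $M \ge M_1$ then $n_{k+1} \le n_k^c$ with $c=1+\beta(d+1)$. Therefore
\begin{displaymath}
\log \Phi(M) \le c^P \log M \le (\log M)^{c'}, \qquad c'=1+3d2^d\log c.
\end{displaymath}
Iterating $d-1$ times bounds $\log B(r)$ by a fixed power of $\beta \log 4r$. Since $\log 4r \ge 2$, the result follows.
\end{proof}

\begin{remark}
One cannot get a polynomial bound just by choosing the orders more carefully. Given $P$ orders on more than $2^{2^P}$ blocks, the Erd\H{o}s--Szekeres theorem yields three blocks $x,y,z$ such that $y$ lies between $x$ and $z$ in every order. When $\cD$ consists of odd numbers, no pass is aimed at the monomial $x^2yz^2$.
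\end{remark}

\section{Polar forms} \label{s:polar}

This section is geometric, and $K$ is any field of characteristic zero.

\subsection{Set-up}

Let $\ul{f}=(f_1,\ldots,f_r)$ be forms of arbitrary positive degrees $d_1,\ldots,d_r$ on $V$, with zero locus $Z$.

\begin{definition}
A $K$-subspace $\Lambda \subset V$ is \defn{transverse} for $\ul{f}$ if $\Lambda \subset Z$ and $\Lambda \cap S(\ul{f})=\{0\}$ over $\ol{K}$.
\end{definition}

For the rest of \S \ref{s:polar}, assume that some $d_i$ is at least $2$, and fix a transverse subspace $\Lambda$ of dimension $m \ge 1$ and an integer $k \ge 1$. For $a=(a_1,\ldots,a_k) \in \Lambda^k$ and $t \in \A^k$, put $t \cdot a=\sum t_ja_j$. Expand
\begin{displaymath}
f_i(u+t \cdot a)=\sum_{|\alpha|<d_i} f_{i,\alpha}(u;a) \, t^{\alpha}.
\end{displaymath}
There are no terms with $|\alpha|=d_i$, since $f_i$ vanishes on $\Lambda$. The \defn{polar} $f_{i,\alpha}$ has degree $d_i-|\alpha|$ in $u$ and degree $|\alpha|$ in $a$, and it vanishes for $u \in \Lambda$. We write $\ul{f}_a$ for the system of all polars, regarded as forms in $u$. Let $N$ be an upper bound for the number of pairs $(i,\alpha)$.

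\begin{lemma} \label{lem:polar}
There is an open subset $U$ of $\Lambda^k$, defined over $K$ and with complement of codimension greater than $N$, such that $\dim(\Lambda \cap S(\ul{f}_a)) \le 2N$ for all $a \in U$.
\end{lemma}

\begin{proof}
Let $G_{i,\alpha} \colon \Lambda \times \Lambda^k \to V^*$ be the gradient of $f_{i,\alpha}(u;a)$ with respect to $u \in V$. This is the coefficient of $t^{\alpha}$ in $\nabla f_i(u+t \cdot a)$, and it is homogeneous of degree $d_i-1$ in $(u,a)$.

Consider a non-trivial combination $G=\sum c_{i,\alpha}G_{i,\alpha}$ in which all the $d_i$ equal $e$. For $\mu \in \ol{K}^k$ and $x \in \Lambda$, substitute $u=x$ and $a_j=\mu_jx$. Then $\nabla f_i(u+t \cdot a)$ becomes $(1+\sum t_j\mu_j)^{e-1}\nabla f_i(x)$, and so
\begin{displaymath}
G(x,\mu_1x,\ldots,\mu_kx)=\sum_i c_i(\mu) \nabla f_i(x), \qquad c_i(\mu)=\sum_{\alpha} \frac{(e-1)!}{\alpha! \, (e-1-|\alpha|)!} \, c_{i,\alpha} \mu^{\alpha}.
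\end{displaymath}
The multinomial coefficients are non-zero, so we can choose $\mu$ such that the $c_i(\mu)$ do not all vanish. By transversality, the displayed value of $G$ is then non-zero for every $x \ne 0$. Thus $G$ has no non-trivial zero on a certain subspace of dimension $m$, and its zero locus has codimension at least $m$.

By Lemma~\ref{lem:dep}, the locus in $\Lambda \times \Lambda^k$ where the $G_{i,\alpha}$ are dependent has dimension at most $km+N-1$. Its fiber over $a$ is the cone $\Lambda \cap S(\ul{f}_a)$. The dimension of a cone is its local dimension at $0$, so it is an upper semicontinuous function of $a$. The set of $a$ for which it exceeds $2N$ is therefore closed, of dimension at most $km-N-2$. Let $U$ be its complement.
\end{proof}

\subsection{Main result}

For a set $I$ of pairs $(i,\alpha)$, put
\begin{displaymath}
W_I=\{(a,u) \in \Lambda^k \times V : f_{i,\alpha}(u;a)=0 \text{ for all } (i,\alpha) \in I\},
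\end{displaymath}
and let $W_I^{\circ}$ be the open subset where $a \in U$.

\begin{proposition} \label{prop:irred}
Suppose $m \ge 3N+2$. Then $W_I^{\circ}$ is geometrically irreducible. If $I$ contains $(i,0)$ for all $i$, then $W_I$ is geometrically irreducible too, and it projects onto $Z$.
\end{proposition}

\begin{proof}
Work over $\ol{K}$. For every geometric point $a$ of $U$ we have $\brk(\ul{f}_a) \ge m-2N \ge N+2$. By Lemma~\ref{lem:prime}, the fiber of $W_I$ over $a$ is irreducible of codimension $|I|$ in $V$. Every component of $W_I^{\circ}$ has codimension at most $|I|$ in $U \times V$, and so must dominate $U$. As the generic fiber is irreducible, there is only one component.

Now suppose that $I$ contains every $(i,0)$. Since $f_{i,0}=f_i$, we have $W_I \subset \Lambda^k \times Z$. The fiber over a point of $Z$ contains $a=0$, and it is cut out of $\Lambda^k$ by at most $N$ equations. Each of its components therefore has codimension at most $N$, and so meets $U$. Hence $W_I^{\circ}$ is dense in $W_I$.
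\end{proof}

\section{Finishing the proof} \label{s:end}

\subsection{Lowering the degree}

The generic fiber of a dominant rational map $X \dashrightarrow Z$ of integral varieties is geometrically irreducible if and only if $K(Z)$ is separably closed in $K(X)$. Thus $Z$ has a parametrization if and only if $K(Z)$ is a separably closed subfield, in this relative sense, of some field $K(y_1,\ldots,y_n)$.

For a positive integer $\rho$, we say that a system has \defn{type $(d,\rho)$} if its degrees are at most $d$ and it contains at most $\rho^{d-j+1}$ forms of degree $j$, for each $1 \le j \le d$. The empty system is allowed. The following is the heart of the proof.

\begin{proposition} \label{prop:param}
Let $K$ be any field of characteristic zero. Suppose that $\ul{f}$ has type $(d,\rho)$ and has a transverse subspace $\Lambda$ of dimension $m \ge 2d(2\rho)^{2^d}$. Then $Z$ is geometrically integral and has a parametrization.
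\end{proposition}

\begin{proof}
We induct on $d$, for all fields at once. If $d=1$ then $Z$ is a linear space. Let $d \ge 2$, and put $N=(2\rho)^{2^d}$. Then $m \ge 2dN \ge 3N+2$, and the dimension required for type $(d-1,2\rho^2)$ is $2(d-1)N$, which is at most $m-2N$.

Let $\ul{g}=(f_1,\ldots,f_s)$ be the forms of degree $d$, so that $s \le \rho$. If $s=0$ then $\ul{f}$ has type $(d-1,2\rho^2)$ and we are done. Assume $s \ge 1$. We will use \S \ref{s:polar} with $k=s$ and with $k=2s$.

\textit{Counting polars.} For any $k$, the number of polars of degree $j$ in $u$ is at most
\begin{equation} \label{eq:count}
\sum_{e=j}^d \rho^{d-e+1}k^{e-j} \le (d-j+1) \max(\rho,k)^{d-j+1}.
\end{equation}
For $k \le 2s$ the total number is therefore at most $2^d(2\rho)^d \le N$, so Proposition~\ref{prop:irred} applies. In particular $\ul{f}$ has at most $N$ members. Since $\brk(\ul{f}) \ge m$, Lemma~\ref{lem:prime} shows that $Z$ is geometrically integral.

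\textit{Two incidence varieties.} Take $k=s$. Let $I$ consist of all pairs $(i,\alpha)$ except those with $i \le s$ and $|\alpha|=1$. Let $I'$ be obtained from $I$ by also removing the pairs $(i,0)$ with $i \le s$. Put $\cX=W_I$ and $\cY=W_{I'}^{\circ}$, with their reduced structures. Both are geometrically irreducible by Proposition~\ref{prop:irred}.

A point $(a,u)$ of $U \times V$ lies in $\cY$ exactly when the forms of degree less than $d$ vanish at $u+t \cdot a$ for all $t$, and $\ul{g}(u+t \cdot a)$ is an affine linear function of $t$. We then have
\begin{displaymath}
\ul{g}(u+t \cdot a)=\ul{g}(u)+J(a,u) \, t,
\end{displaymath}
where $J$ is the $s \times s$ matrix of the polars not indexed by $I$. Such a point lies in $\cX$ if and only if $\ul{g}(u)=0$. Translating $u$ by an element of the span of $a$ preserves $\cY$ and does not change $J$.

We claim that $\det J$ is not identically zero on $\cX$. Pick $a \in U(\ol{K})$ and a point $\lambda$ of $\Lambda$ outside $S(\ul{f}_a)$. The map defined by $\ul{f}_a$ is smooth at $\lambda$ and sends $\lambda$ to $0$, so its image contains an open neighborhood of $0$. This neighborhood meets the subspace where the coordinates indexed by $I$ vanish in a dense open set. That subspace is the space of $s \times s$ matrices, and the claim follows.

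The map $(a,z,t) \mapsto (a,z+t \cdot a)$ is now a birational map from $\cX \times \A^s$ to $\cY$. Indeed, where $a \in U$ and $\det J \ne 0$, its inverse is given by $t=J^{-1}\ul{g}(u)$ and $z=u-t \cdot a$. Thus $K(\cY)$ is purely transcendental over $K(\cX)$.

\textit{The fibers of $\cX \to Z$.} This map is surjective by Proposition~\ref{prop:irred}. The fiber product $\cX \times_Z \cX$ is, as a closed subset of $\Lambda^{2s} \times V$, of the form $W_{I''}$ for $k=2s$: the set $I''$ consists of the pairs $(i,(\alpha,0))$ and $(i,(0,\alpha))$ with $(i,\alpha) \in I$. It is therefore irreducible, again by Proposition~\ref{prop:irred}. It follows that $K(\cX) \otimes_{K(Z)} K(\cX)$ has no non-trivial idempotents. If $E \subset K(\cX)$ were a non-trivial finite separable extension of $K(Z)$, then the subring $E \otimes_{K(Z)} E$ would contain one. So $K(Z)$ is separably closed in $K(\cX)$, and hence in $K(\cY)$.

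\textit{The inductive step.} Let $a$ be the generic point of $\Lambda^s$. Its residue field $F$ is purely transcendental over $K$. The fiber $Y$ of $\cY$ over $a$ is defined over $F$ by the polars indexed by $I'$, which have degree at most $d-1$. For $h \ge 1$, the number of them of degree $d-h$ is at most $(h+1)\rho^{h+1} \le (2\rho^2)^h$, by \eqref{eq:count}. They therefore form a system of type $(d-1,2\rho^2)$.

These polars vanish on $\Lambda$, and the cone $\Lambda \cap S(\ul{f}_a)$ has dimension at most $2N$. An $F$-subspace of $\Lambda \otimes F$ of dimension $m-2N$ that meets this cone only in $0$ is transverse for them. By induction, $F(Y)=K(\cY)$ is separably closed in some field $F(y_1,\ldots,y_n)$. This field is purely transcendental over $K$, and $K(Z)$ is separably closed in it.
\end{proof}

\subsection{Final steps}

It remains to find a transverse subspace.

\begin{proof}[Proof of Theorem~\ref{main}]
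Put $m=(2r)^{2^{d+1}}$. Since $rm^d+m \le m^{2d}=R$, the hypothesis and \eqref{eq:add} give
\begin{displaymath}
\brk(\ul{f}) \ge B(rm^d)+m.
\end{displaymath}
Let $C \subset V^m$ be the set of tuples $x=(x_1,\ldots,x_m)$ such that $c \cdot x \in S(\ul{f})$ for some $c \in \bP^{m-1}$. This is a cone. For fixed $c$ the condition has codimension $\brk(\ul{f})$, so $C$ has codimension greater than $B(rm^d)$.

The coefficients of the polynomials $t \mapsto f_i(t \cdot x)$ are at most $rm^d$ forms on $V^m$, with degrees in $\cD$. By Proposition~\ref{prop:avoid}, they have a common zero $x$ over $K$ that lies outside $C$. As $0 \in S(\ul{f})$, the $x_j$ are linearly independent, and their span is a transverse subspace of dimension $m$. The system $\ul{f}$ has type $(d,r)$, and $m \ge 2d(2r)^{2^d}$. Proposition~\ref{prop:param} now shows that $Z$ is geometrically integral and has a parametrization $\psi \colon \A^n \dashrightarrow Z$. The image of $K^n$ is dense in $Z$.

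Finally, recall that a set of $K$-points is \defn{thin} if it is covered by a proper closed subset and the images of finitely many sets $Z'(K)$, where $Z'$ is integral and $Z' \to Z$ is dominant and generically finite of degree at least two. If $K$ is Hilbertian then $K^n$ is not thin \cite[Chapter~3]{Serre}. Since $K(Z)$ is algebraically closed in $K(\A^n)$, the ring $K(Z') \otimes_{K(Z)} K(\A^n)$ is a field. So, over a dense open subset of $\A^n$, the pullback of $Z'$ is integral of the same degree. Thin sets therefore pull back to thin sets under $\psi$, and $Z(K)$ cannot be thin.
\end{proof}

\section{Examples of Birch fields} \label{s:examples}

We start with quadratic descent. The point is that a monomial in $z$ and $\ol{z}$ of odd degree becomes a pure power after a multiplicative change of variable.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Let $L/K$ be quadratic with $L$ Brauer, let $z \mapsto \ol{z}$ be the conjugation, and fix an odd $d$. By Wooley's form \cite{Wooley1} of a theorem of Leep and Schmidt \cite{LeepSchmidt}, any $r$ forms of degree $e$ over $L$ in more than $c(e,L) \, r^{2^{e-1}}$ variables have a non-trivial common zero. So there is an integer $q$, bounded by a polynomial in $r$, such that $q$ variables suffice for each $e \le d^2$.

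For $a>b \ge 0$ with $a+b \le d$, call $\sum_j c_jz_j^a\ol{z}_j^{\,b}$, with $c_j \in L$, an \defn{$(a,b)$-form}. Substitute $z_j=y_j^a/\ol{y}_j^{\,b}$, with $z_j=0$ when $y_j=0$. Then
\begin{displaymath}
z_j^a \, \ol{z}_j^{\,b}=y_j^{a^2-b^2}.
\end{displaymath}
Hence any $r$ of the $(a,b)$-forms in $q$ variables have a non-trivial common zero. On the span of vectors with disjoint supports, an $(a,b)$-form restricts to an $(a,b)$-form, whose coefficients are its values at those vectors. There are at most $d^2$ pairs $(a,b)$, and we can treat them one at a time as in the proof of \eqref{eq:exp}. Thus $n=q^{d^2}$ variables suffice for a system with at most $r$ forms of each kind.

Now let $f_i=\sum_{j=1}^n c_{i,j}x_j^{d_i}$, for $1 \le i \le r$, be diagonal forms over $K$ of odd degrees $d_i \le d$. Choose a non-zero $z \in L^n$ such that $\sum_j c_{i,j}z_j^a\ol{z}_j^{\,b}=0$ whenever $a+b=d_i$ and $a>b$. By conjugation the same holds for $a<b$, and $a=b$ does not occur. Therefore $f_i(\lambda z+\ol{\lambda}\ol{z})=0$ for all $i$ and all $\lambda \in L$. The vector $\lambda z+\ol{\lambda}\ol{z}$ lies in $K^n$, and it is non-zero for a suitable $\lambda$. Thus $K$ is Birch and $\Delta(r) \le q^{d^2}$.
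\end{proof}

For real function fields there is a linear bound, by the argument of Tsen and Lang \cite{Lang}; compare \cite[\S 6]{LS}.

\begin{proposition} \label{prop:real}
Let $K$ be finitely generated of transcendence degree $p$ over a real closed field $k$, and let $\cD=\{1,3,\ldots,d\}$. Then $B(r) \le d^pr+1$.
\end{proposition}

\begin{proof}
Consider $r$ forms in $n>d^pr$ variables. Restriction of scalars multiplies $r$ and $n$ by the same factor, so we may assume $K=k(t_1,\ldots,t_p)$. Clear denominators, and look for a zero whose coordinates are polynomials of degree at most $h$. This is a system of at most $(1+o(1)) \, r(dh)^p/p!$ forms of odd degree over $k$ in $(1+o(1)) \, nh^p/p!$ unknowns. For large $h$ there are more unknowns than forms, and such a system has a non-trivial zero over a real closed field.
\end{proof}

We next show that the hypotheses of Theorem~\ref{main} cannot be relaxed much.

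\begin{proposition} \label{prop:sharp}
Let $K'=K(\!(t)\!)$. Then $N_K(e) \le N_{K'}(e) \le eN_K(e)$ for all $e$, so $K$ and $K'$ have the same Birch sets. Moreover:
\begin{enumerate}
\item Suppose that $e$ lies in no Birch set. Then for every $n$ there is a form of degree $e$ in $n$ variables over $K$ with no non-trivial zero, and there is such a form over $K'$ of Birch rank $n$.
\item Let $B(r)$ be the constant attached to $K$ and $\cD$. Then some system of at most $r$ forms over $K'$, with degrees in $\cD$ and Birch rank at least $B(r)-r$, has no non-trivial zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that forms $f_1,\ldots,f_r$ in $n \ge r$ variables have no non-trivial zero over $K$. Add elements of $tK[\![t]\!]$ to their coefficients. Reduction modulo $t$ shows that the new system has no non-trivial zero over $K'$. In particular $N_K(e) \le N_{K'}(e)$. For the other inequality, among $eN_K(e)$ non-zero coefficients in $K'$ there are $N_K(e)$ whose valuations agree modulo $e$, and Hensel's lemma gives a zero supported on these.

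We may choose the added elements to be algebraically independent over $K$, so that the new system is generic. At a fixed point $x \ne 0$, dependence of the gradients is a condition of codimension $n-r+1$ on the coefficients. The generic system therefore has Birch rank at least $n-r+1$. Taking $n=B(r)-1$ proves (b).

The positive integers up to $e$ that are not sums of integers $e'$ with $N_K(e')=\infty$ form a Birch set. So in (a) we can write $e=e_1+\cdots+e_k$ with every $N_K(e_i)$ infinite. Choose a diagonal form of degree $e_i$ on $K^n$ with no non-trivial zero, for each $i$. Their product has none either, and we perturb it as above.
\end{proof}

\begin{remark}
Let $\Pi$ be a set of primes, let $\Gamma$ be a lexicographically ordered sum of countably many copies of $\Z[1/p : p \notin \Pi]$, and let $K=\bC(\!(\Gamma)\!)$ be the field of Hahn series. Then $N_K(e)=2$ if no prime of $\Pi$ divides $e$, since every element is an $e$-th power. Otherwise $\Gamma/e\Gamma$ is infinite and $N_K(e)=\infty$.

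For $\Pi=\{3,5\}$ the largest Birch set is $\{1,2,4,7\}$, so Theorem~\ref{main} applies to forms of degree $7$ although $K$ is not a Leep--Starr field. For $\Pi=\{2\}$ we get a Birch field. None of its finite extensions is Brauer, since their value groups $\Gamma'$ still have $\Gamma'/2\Gamma'$ infinite. This answers the second question at the end of \cite{LS} in the negative.
\end{remark}

\begin{question}
Three problems are left open by our arguments.
\begin{enumerate}
\item Is $\Delta(r)$ bounded by a polynomial in $r$ over every Birch field?
\item Does a polynomial bound for $\Delta(r)$ imply one for $B(r)$?
\item Does Theorem~\ref{main} hold over infinite fields of characteristic less than $d$?
\end{enumerate}
\end{question}

\end{document}
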